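\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that $4$-critical graphs\\ of Ore-degree at most seven are $4$-Ore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$4$-critical} if it is minimal, under taking subgraphs, among graphs with no $3$-coloring. Its \emph{Ore-degree} is the largest sum of the degrees of two adjacent vertices. Postle proved that a graph of Ore-degree at most seven is $4$-critical exactly when it can be built from copies of $K_4$ by Ore-compositions. His proof rests on a refinement of the Kostochka--Yancey density bound, obtained by the potential method and iterated discharging.

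We give a short proof that needs no density bound, potential or discharging. After a few local reductions, we color a maximal independent set so that the coloring extends to the paths and cycles that remain. The only result we use without proof is Rado's theorem on independent transversals.
\end{abstract}

\section{Introduction}

Graphs are finite and, unless called multigraphs, simple. A \emph{coloring} is a proper coloring with colors from $\{1,2,3\}$.

\subsection{Ore-Degree}

A graph is \emph{$k$-critical} if it needs $k$ colors while $k-1$ colors suffice for each of its proper subgraphs. The \emph{Ore-degree} of $G$ is $\max\{\deg(u)+\deg(v): uv\in E(G)\}$. By Brooks' theorem~\cite{Brooks}, for $k\ge4$ a $k$-critical graph of Ore-degree at most $2k-2$ is complete. Kierstead and Kostochka~\cite{KK} raised $2k-2$ to $2k-1$ for $k\ge7$, and Rabern~\cite{Rab1} did so for $k=6$. For $k=5$, Kostochka, Rabern and Stiebitz~\cite{KRS} showed that there is a single exception. For $k=4$ the exceptions come from the following construction.

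\begin{definition}
Let $G_1$ and $G_2$ be disjoint graphs, $xy\in E(G_1)$ and $z\in V(G_2)$. Partition the neighbors of $z$ into two nonempty sets. Take the union of $G_1-xy$ and $G_2-z$, and join $x$ to the first set and $y$ to the second. The result is an \emph{Ore-composition} of $G_1$ and $G_2$. The \emph{$4$-Ore graphs} form the smallest class that contains $K_4$ and is closed under Ore-composition.
\end{definition}

Our aim is a short proof of the main theorem of~\cite{Postle}.

\begin{theorem}[Postle]\label{Main}
Among graphs of Ore-degree at most seven, the $4$-critical graphs are exactly the $4$-Ore graphs.
\end{theorem}

By a \emph{diamond} we mean a subgraph, not necessarily induced, isomorphic to $K_4-e$. The following statement was conjectured by Kierstead and Rabern (see~\cite{KR,Postle}).

\begin{theorem}[Postle]\label{Diamond}
If $G$ is $4$-critical and has Ore-degree at most seven, then $G$ contains a diamond.
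\end{theorem}

Postle derives Theorem~\ref{Diamond} from Theorem~\ref{Main}. We prove Theorem~\ref{Diamond} directly, and obtain Theorem~\ref{Main} by contracting diamonds.

\subsection{Density Bounds and the Earlier Proof}

Kostochka and Yancey~\cite{KY1} proved that a $4$-critical graph on $n$ vertices has at least $(5n-2)/3$ edges, and later~\cite{KY2} that equality characterizes the $4$-Ore graphs. Kierstead and Rabern~\cite{KR} showed that such a graph has fewer than $5n/3$ edges if its Ore-degree is at most seven. These results leave open the case of $(5n-1)/3$ edges. Postle settled it by proving that a $4$-critical graph which is not $4$-Ore has at least $(8n+\alpha-2)/5$ edges, where $\alpha$ is the largest size of an independent set of vertices of degree three. That inequality occupies most of~\cite{Postle}, and a further structural analysis leads from it to Theorem~\ref{Main}. We know of no other proof of Theorem~\ref{Main}. We neither use nor reprove any of these bounds.

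Our argument runs as follows. Extend the vertices of degree four to a maximal independent set $H$, so that the rest of the graph consists of paths and cycles. If $H$ is colored with $1$ and $2$, then only odd cycles and paths of even order can obstruct an extension. Each of them is made harmless by one condition of the form ``$u$ and $v$ agree'' or ``$u$ and $v$ differ'', and we have a choice of the pair $uv$. If the chosen pairs form a forest, then all the conditions can be met at once. We first give color $3$ to a greedily chosen part of $H$, after which at most three edges matter at each remaining vertex of $H$. A count then shows that the forest exists.

Several ingredients are borrowed. Two-coloring a hypergraph by way of a forest of representative pairs is due to Lov\'asz~\cite{Lovasz}. Removing a maximal independent set, and replacing a cycle in a diamond-free graph by an edge between two of its neighbors, both occur in Rabern's proof~\cite{Rab2} of Brooks' theorem. Postle~\cite{Postle} also excludes triangles with exactly two vertices of degree three by adding an edge, although he then appeals to his density bound. The contraction of diamonds is noted in both~\cite{KR} and~\cite{Postle}.

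\subsection{Organization of the Paper}

Section~\ref{Tools} collects some elementary tools. Section~\ref{Minimum} introduces a minimum counterexample to Theorem~\ref{Diamond} and the set $H$. In Section~\ref{Triangles} we show that no triangle meets $H$, and in Section~\ref{Components} we study how the paths and cycles attach to $H$. Section~\ref{Proof} constructs the coloring and so proves Theorem~\ref{Diamond}. We deduce Theorem~\ref{Main} in Section~\ref{Ore} and close with two questions in Section~\ref{Open}.

\section{Diamonds, Extensions and Forests}\label{Tools}

\subsection{Heavy Diamonds}

A $4$-critical graph has minimum degree at least three. So if its Ore-degree is at most seven, then every degree is three or four, and the vertices of degree four are pairwise nonadjacent.

The \emph{spine} of a diamond is the edge common to its two triangles, and the other two vertices are its \emph{tips}. A diamond in $G$ is \emph{heavy} if one of its tips has degree four in $G$. If $G$ has Ore-degree at most seven, then both ends of the spine of a heavy diamond have degree three, and hence have no neighbors outside the diamond.

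\begin{lemma}\label{Heavy}
If $G\ne K_4$ is $4$-critical and has Ore-degree at most seven, then every diamond in $G$ is induced and heavy.
\end{lemma}
\begin{proof}
Consider a diamond with tips $u,w$ and spine $st$, where $\deg(t)=3$. It is induced since $G$ contains no $K_4$. Suppose $\deg(u)=\deg(w)=3$, and color $G-\{u,w,s,t\}$. Each of $u,w,s$ has at most one colored neighbor, and $t$ has none. So we can give $u$ and $w$ a common color, then color $s$, and then $t$, a contradiction.
\end{proof}

\subsection{Extending Colorings}

In the next two lemmas, $T$ is an induced subgraph of a graph $G$, every vertex of $T$ has degree three in $G$, and $N(T)$ is the set of neighbors of $T$ outside $T$. We are given a partial coloring $\phi$ of $G$ in which $N(T)$ is colored and $T$ is not.

\begin{lemma}\label{Extend}
Suppose that $\phi$ does not extend to $T$.
\begin{enumerate}
\item If $T$ is an edge $xy$, then $x$ and $y$ see the same set of two colors. In particular, if they have a common neighbor, then their two remaining neighbors have the same color.
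\item If $T$ is a cycle, then $T$ is odd and $\phi$ is constant on $N(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), each of $x,y$ has an available color, so each has just one and it is the same for both. In (2), if $\phi$ is not constant on $N(T)$, write $T=x_1\ldots x_k$ so that the outside neighbors of $x_1$ and $x_k$ differ in color. Give $x_1$ the color of the outside neighbor of $x_k$, and color $x_2,\ldots,x_k$ greedily. If $\phi$ is constant on $N(T)$ and $T$ is even, alternate the other two colors.
\end{proof}

When $T$ is a path $x_1\ldots x_k$, we always denote the $k+2$ edges leaving $T$ by
\[
x_1y_0,\quad x_1y_1,\ x_2y_2,\ \ldots,\ x_ky_k,\quad x_ky_{k+1}.
\]
The vertices $y_j$ need not be distinct. We call $T$ \emph{even} or \emph{odd} according to its number $k$ of vertices.

\begin{lemma}\label{Path}
Suppose that $\phi$ does not extend to the path $T=x_1\ldots x_k$.
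\begin{enumerate}
\item The number of indices $j$ with $\phi(y_j)=3$ has the same parity as $k$.
\item If there is no such index, then $\phi(y_0)\ne\phi(y_1)$. Moreover $\phi(y_2)\ne\phi(y_3)$ if $k=2$, and $\phi(y_2)=\phi(y_3)$ if $k\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Color $x_1,\ldots,x_{k-1}$ greedily, say with $c_1,\ldots,c_{k-1}$, and put $c_0=\phi(y_0)$ and $c_k=\phi(y_{k+1})$. If $c_{i-1}=\phi(y_i)$ for some $1\le i\le k$, we could keep the colors of $x_1,\ldots,x_{i-1}$ and color $x_k,x_{k-1},\ldots,x_i$ greedily in this order. So there is no such $i$. As $x_k$ cannot be colored, it follows that
\[
\{c_{i-1},\phi(y_i),c_i\}=\{1,2,3\}\qquad(1\le i\le k).
\]
Color $3$ occurs $k$ times in these triples, and each of $c_1,\ldots,c_{k-1}$ is listed twice. This gives (1). In (2), the first triple gives $\phi(y_0)\ne\phi(y_1)$ and $c_1=3$, so $\{\phi(y_2),c_2\}=\{1,2\}$. Finally, $\phi(y_3)=c_2$ if $k=2$, and $\phi(y_3)\ne c_2$ if $k\ge4$.
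\end{proof}

\subsection{Forests of Representatives}

We need Rado's theorem~\cite{Rado} only for graphic matroids.

\begin{theorem}[Rado]\label{RadoThm}
Let $E_1,\ldots,E_m$ be disjoint sets of edges of a multigraph. Suppose that for each $J\subseteq\{1,\ldots,m\}$, the set $\bigcup_{j\in J}E_j$ contains a forest with $|J|$ edges. Then some forest consists of one edge from each $E_j$.
\end{theorem}

\section{Properties of a Minimum Counterexample $G_0$}\label{Minimum}

Until the end of Section~\ref{Proof}, $G_0$ is a counterexample to Theorem~\ref{Diamond} with as few vertices as possible. Thus no edge of $G_0$ lies in two triangles, and so no vertex of degree three lies in two triangles.

Fix a maximal independent set $H$ of $G_0$ that contains all vertices of degree four, and let $L=G_0-H$. Every vertex of $L$ has degree three in $G_0$ and has a neighbor in $H$. Hence each component of $L$ is a path or a cycle.

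\begin{definition}
A \emph{reduction} is a graph $G'$ obtained from $G_0$ by deleting at least one vertex and then adding some \emph{new} edges, so that no vertex has larger degree than in $G_0$ and every new edge has an end of degree at most three in $G'$.
\end{definition}

Every reduction has maximum degree at most four and Ore-degree at most seven.

\begin{lemma}\label{Reduce}
A reduction with no coloring contains a $K_4$ with at least two new edges, or a heavy diamond with at least one new edge.
\end{lemma}
\begin{proof}
Take a $4$-critical subgraph of the reduction. By the minimality of $G_0$ and Lemma~\ref{Heavy}, it is $K_4$ or contains a heavy diamond. The new edges are needed because $G_0$ has no diamond.
\end{proof}

\section{Excluding Triangles that Meet $H$}\label{Triangles}

\begin{lemma}\label{Four}
No triangle of $G_0$ contains a vertex of degree four.
\end{lemma}
\begin{proof}
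Suppose that $vxy$ is a triangle and $N(v)=\{x,y,p,q\}$, so that $x,y,p,q$ have degree three. Let $a$ and $b$ be the third neighbors of $x$ and $y$ respectively. As $G_0$ has no diamond, $a,b,p,q$ are distinct. Let $R=G_0-\{v,x,y\}$. Every coloring $\phi$ of $R$ satisfies
\begin{equation}\label{Forced}
\phi(a)=\phi(b)\in\{\phi(p),\phi(q)\}.
\end{equation}
Indeed, if $\phi(a)\ne\phi(b)$, we could color $v$ and apply Lemma~\ref{Extend}(1). If $\phi(a)=\phi(b)\notin\{\phi(p),\phi(q)\}$, we could give this color to $v$ and the other two colors to $x,y$.

In a coloring of $G_0-vq$, the vertices $v$ and $q$ agree. Since $x$ and $y$ avoid the common color of $a$ and $b$, that color is on $v$. So $R$ has a coloring $\psi$ with
\[
\psi(a)=\psi(b)=\psi(q)\ne\psi(p).
\]
The same holds with $p$ and $q$ exchanged. In particular, $pq$ is the only possible edge among $a,b,p,q$.

Say that $p$ is \emph{tied to} $a$ if $R$ has a triangle $prs$ in which $r$ is adjacent to $a$ and has degree three in $G_0$. We use the same term with $q$ for $p$, or $b$ for $a$. We claim that $p$ is tied to $a$ or $q$ is tied to $b$.

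By~\eqref{Forced}, the reduction $R+ap+bq$ has no coloring. In it, $\{a,b,p,q\}$ spans at most three edges, so Lemma~\ref{Reduce} gives a heavy diamond with exactly one new edge. By symmetry, let this edge be $ap$. If $a$ is on the spine, exchange the colors of the two spine vertices in $\psi$, which is a coloring of $R+ap$. The other spine vertex is not $b$, so the resulting coloring violates~\eqref{Forced}. Hence $a$ is a tip, $p$ is on the spine, and $p$ is tied to $a$. This proves the claim.

Likewise, $p$ is tied to $b$ or $q$ is tied to $a$. Up to symmetry, two cases remain.

First suppose that $p$ is tied to both $a$ and $b$. Since $p$ lies in only one triangle, there is a triangle $prs$ with $r$ adjacent to $a$ and $s$ adjacent to $b$. Under $\psi$ this triangle misses the color $\psi(a)$, which is impossible.

Now suppose that $p$ and $q$ are both tied to $a$, by triangles $prs$ and $qr's'$. These triangles are distinct, since otherwise $pq$ is the spine of a diamond. So they share no vertex of degree three, and neither contains $a$ or $b$. Color $G_0-\{a,v,x,y,p,r,q,r'\}$. The vertex $a$ is adjacent to $x,r,r'$, so it has at most one colored neighbor, and we can color it differently from $b$. Color $v$ differently from $a$. By Lemma~\ref{Extend}(1), the coloring extends to each of the edges $xy$, $pr$ and $qr'$, a contradiction.
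\end{proof}

Lemma~\ref{Four} allows us to add edges inside $H$.

\begin{lemma}\label{Add}
Let $G'$ be a reduction with deleted set $S$ and new edges $u_1w_1,\ldots,u_mw_m$, all with both ends in $H$. Suppose that each $u_i$ lies on only one new edge and has at least two neighbors in $S$. Then $G'$ has a coloring.
\end{lemma}
\begin{proof}
The graph $G'[H]$ is a forest of stars. So a clique of $G'$ has at most two vertices in $H$, and at most one new edge. If $G'$ has no coloring, then by Lemma~\ref{Reduce} it has a diamond with a tip $w$ of degree four. Now $w\in H$, and $w$ is none of the $u_i$. By Lemma~\ref{Four}, the triangle of the diamond that contains $w$ has a new edge, which must be $u_iw$ for some $i$. The other triangle contains $u_i$ but not $w$, its only neighbor in $H$, and so it lies in $G_0-S$. As $u_i$ has two further neighbors in $S$, this contradicts Lemma~\ref{Four}.
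\end{proof}

\begin{lemma}\label{NoTriangle}
No triangle of $G_0$ meets $H$.
\end{lemma}
\begin{proof}
Suppose that $vxy$ is a triangle with $v\in H$. By Lemma~\ref{Four}, the vertices $v,x,y$ have degree three. Let $p,a,b$ be their respective third neighbors, which are distinct. Since $p\notin H$, it has exactly two neighbors $r,s$ in $R=G_0-\{v,x,y\}$. By Lemma~\ref{Extend}(2), every coloring of $R$ is constant on $\{p,a,b\}$, so this set is independent.

The reduction $R+ap$ has no coloring, so it contains a heavy diamond. By Lemma~\ref{Four}, the edge $ap$ lies in the triangle through a tip of degree four. Either $ap$ is the spine, or $a$ is that tip. Accordingly, one of the following holds in $G_0$:
\begin{enumerate}
\item[(i)] $a$ has degree three and is adjacent to both $r$ and $s$;
\item[(ii)] $a$ has degree four and is adjacent to one of $r,s$, and $rs$ is an edge.
\end{enumerate}
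The same is true of $b$. In case (i), $rs$ is not an edge, because $G_0$ has no diamond. Hence $a$ and $b$ fall under the same case.

In case (i), color $G_0-\{r,s,p,a,b\}$. Each of $r,s$ has at most one colored neighbor, so we can give them a common color and then color $p,a,b$, a contradiction.

In case (ii), $r$ and $s$ have degree three by Lemma~\ref{Four}, so we may assume that $ra$ and $sb$ are edges. By Lemma~\ref{Add}, the graph $G_0-\{v,x,y,p,r,s\}+ab$ has a coloring. Give $v$ and $p$ different colors, and extend to $xy$ and $rs$ by Lemma~\ref{Extend}(1), a contradiction.
\end{proof}

\section{The Components of $L$}\label{Components}

In what follows, a path, cycle or triangle \emph{of $L$} is always a component of $L$.

\subsection{Triangles and Even Paths}

By Lemma~\ref{NoTriangle}, every cycle of $L$ has at least two neighbors in $H$, and every triangle of $L$ has three.

\begin{lemma}\label{Sparse}
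A nonempty set $A\subseteq H$ contains $N(C)$ for at most $(|A|-1)/2$ triangles $C$ of $L$.
\end{lemma}
\begin{proof}
Form a bipartite graph by joining each triangle of $L$ to its three neighbors in $H$. If this graph is a forest, then $t$ triangles with all their neighbors in $A$ satisfy $3t\le |A|+t-1$, as required. Otherwise take a shortest cycle $u_1C_1u_2C_2\ldots u_mC_m$ in it. The cycle has no chord, so the third neighbor $w_i$ of $C_i$ is none of the $u_j$. Delete $C_1,\ldots,C_m$ from $G_0$ and add the edges $u_iw_i$. The result has a coloring by Lemma~\ref{Add}, and this extends to every $C_i$ by Lemma~\ref{Extend}(2), a contradiction.
\end{proof}

\begin{lemma}\label{Distinct}
Let $x_1\ldots x_k$ be an even path of $L$. Then $y_0,y_1,y_2,y_3$ are distinct. Moreover, if $k\ge4$, then $x_4$ is not adjacent to both $y_0$ and $y_1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{NoTriangle}, the first assertion can fail only if $k\ge4$ and $y_3\in\{y_0,y_1\}$, say $y_3=y_0$. Color $G_0-\{x_1,x_2,x_3\}+y_0y_2$ by Lemma~\ref{Add}. Give $x_2$ the color of $y_0$. Then $x_1$ and $x_3$ each see at most two colors, a contradiction.

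If the second assertion fails, then $k=4$. Delete the path, add $y_0y_2$ and $y_1y_3$, and take a coloring $\phi$ by Lemma~\ref{Add}. If $\phi(y_0)=\phi(y_1)$, color $x_2,x_3,x_1,x_4$ greedily in this order. Otherwise give $x_2$ the color $\phi(y_0)$, give $x_3$ the color $\phi(y_1)$, and give $x_1,x_4$ the third color. Either way $G_0$ is colored, a contradiction.
\end{proof}

\subsection{Pairs}

\begin{definition}
Fix a direction on each even path $x_1\ldots x_k$ of $L$. The two \emph{pairs} of the path are the disjoint sets $\{y_0,y_1\}$ and $\{y_2,y_3\}$. The \emph{support} of the first pair is $\{x_1\}$. The support of the second is $\{x_2\}$ if $k=2$, and $\{x_2,x_3\}$ if $k\ge4$.
\end{definition}

Exactly two edges join a support to $H$, one to each vertex of its pair. The next lemma excludes the only two configurations in which the count of Section~\ref{Proof} could fail.

\begin{lemma}\label{Small}
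There is no set $A$ of vertices of degree four such that either
\begin{enumerate}
\item $A$ is a pair of three different paths, or
\item $A=N(C)$ for a triangle $C$ of $L$, and all three $2$-subsets of $A$ are pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $A$ exists. In either case we have three pairs inside $A$, any two of which intersect, so they belong to different paths. Each $a\in A$ has exactly one neighbor $a'$ outside their three supports and, in case (2), outside $C$.

Form $G'$ by deleting $A$ and the three supports, and adding the edge $x_1x_4$ for each deleted support of the form $\{x_2,x_3\}$. In case (2), also join $a'$ to the neighbor of $a$ on $C$, for each $a\in A$. We make one exception: if the three vertices $a'$ coincide, we delete that vertex and $C$ instead. All new edges have both ends in $L$, and $G'$ is a reduction.

No new edge lies in two triangles. For an edge at $C$, that would require the three vertices $a'$ to coincide. For an edge $x_1x_4$, a vertex of $C$ cannot be a common neighbor of its ends. So two common neighbors would have to be $y_0$ and $y_1$, contrary to Lemma~\ref{Distinct}. It follows that no $K_4$ of $G'$ has a new edge and that no diamond has a new spine. A heavy diamond would therefore give a triangle of $G_0$ through a vertex of degree four. By Lemmas~\ref{Reduce} and~\ref{Four}, $G'$ has a coloring $\phi$.

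We now color $A$. Each of the three pairs has a \emph{forbidden} set of two colors, with the property that its support can be colored unless the pair receives exactly these two colors. For a one-vertex support, take the two colors not used on its neighbor in $L$. For a support $\{x_2,x_3\}$, take $\{\phi(x_1),\phi(x_4)\}$ and apply Lemma~\ref{Extend}(1).

In case (1), give both vertices of $A$ a color used on neither vertex $a'$. This extends to $G_0$, a contradiction.

In case (2), let $A=\{u,v,w\}$. It suffices to color $A$ nonconstantly so that each $a$ differs from $a'$ and no pair receives its forbidden set, since $C$ can then be colored afresh by Lemma~\ref{Extend}(2). Apart from the exception, the triangle $C$ in $G'$ ensures that $u',v',w'$ do not all have the same color.

If they have three different colors, there are eight ways to color $A$ with each $a$ different from $a'$. None is constant, and each forbidden set excludes at most two, so one of them works. If they have two colors, we may assume that $\phi(u')=\phi(v')=3$ and $\phi(w')=1$. Consider the colorings
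\[
(1,1,2),\qquad(1,1,3),\qquad(2,2,3)
\]
of $(u,v,w)$. The pair $\{u,v\}$ excludes none of them and the other pairs exclude one each, so again one works. In the exceptional case we choose from the same three colorings, and give the vertex $u'=v'=w'$ the color missing from $A$. Thus $G_0$ has a coloring, a contradiction.
\end{proof}

\section{Proof of the Main Result}\label{Proof}

We now prove Theorem~\ref{Diamond} by finding a coloring of $H$ that extends to every component of $L$.

\subsection{The Third Color}

Call an edge \emph{marked} if it joins $H$ to a support or to an odd cycle of $L$. Choose a maximal set $Z\subseteq H$, possibly empty, such that
\begin{itemize}
\item every edge with an end in $Z$ is marked, and
\item no component of $L$ has two distinct neighbors in $Z$.
\end{itemize}
Call a component of $L$ \emph{active} if it is an even path or an odd cycle and has no neighbor in $Z$. An \emph{active edge} is a marked edge with an end in an active component.

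\begin{claim}\label{Three}
Every $v\in H\setminus Z$ is incident with at most $\deg(v)-1\le3$ active edges.
\end{claim}
\begin{proof}
If all edges at $v$ were active, then $v$ could be added to $Z$.
\end{proof}

\begin{claim}\label{Inactive}
If $Z$ is colored $3$ and $H\setminus Z$ is colored arbitrarily with $1$ and $2$, then the coloring extends to every component $T$ of $L$ that is not active.
\end{claim}
\begin{proof}
If $T$ is a cycle, then it is even or has neighbors in both $Z$ and $H\setminus Z$, and Lemma~\ref{Extend}(2) applies. If $T$ is an odd path, then it is incident with no marked edge, so no edge joins it to $Z$. If $T$ is an even path, then it has exactly one neighbor in $Z$. The edges from $T$ to this neighbor are marked, so by Lemma~\ref{Distinct} there is exactly one. For both kinds of path, Lemma~\ref{Path}(1) applies.
\end{proof}

\subsection{The First Two Colors}

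We define a multigraph on $H\setminus Z$ whose edge set is a disjoint union of sets $E_T$, one for each active component $T$. If $T$ is a path, then $E_T$ consists of its two pairs. If $T$ is a cycle, then $E_T$ is the edge set of the complete graph on $N(T)$.

\begin{claim}\label{Forest}
Some forest consists of one edge from each $E_T$.
\end{claim}
\begin{proof}
We verify the hypothesis of Theorem~\ref{RadoThm} for a set $J$ of active components. Consider a component of the multigraph formed by the edges in $\bigcup_{T\in J}E_T$. Let $A$ be its vertex set, and put $n=|A|\ge2$. Let $e$ be the number of its edges that come from paths. Let $t$ and $c$ be the numbers of triangles and of longer cycles in $J$ whose neighbors lie in $A$. The sum of $e/2+t+c$ over all such components is $|J|$, while the sum of $n-1$ is the size of a spanning forest. So it suffices to prove that $e/2+t+c\le n-1$.

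Suppose not. Then
\[
2e+4t+4c\ge4n-2.
\]
On the other hand, counting active edges at $A$ and using Claim~\ref{Three} gives
\[
2e+3t+5c\le3n.
\]
Hence $t-c\ge n-2$, whereas $t\le(n-1)/2$ by Lemma~\ref{Sparse}. It follows that $n\in\{2,3\}$, $t=n-2$ and $c=0$. The two inequalities now give $e=3$, and both are tight. So every vertex of $A$ is incident with exactly three of the edges counted, and has degree four by Claim~\ref{Three}. If $n=2$, then $A$ is a pair of three different paths. If $n=3$, then $A$ is the neighborhood of a triangle, and each of its vertices lies in two of the three pairs. Both outcomes contradict Lemma~\ref{Small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Diamond}]
Take the forest from Claim~\ref{Forest}. Require the ends of one of its edges to differ in color if the edge comes from a cycle, or is the pair $\{y_2,y_3\}$ of a path with at least four vertices. Require the ends of each of its other edges to agree. Since a forest has no cycles, some coloring of $H\setminus Z$ with $1$ and $2$ meets all these requirements. Give $Z$ color $3$. This coloring of $H$ extends to the active cycles by Lemma~\ref{Extend}(2), to the active paths by Lemma~\ref{Path}(2), and to the other components of $L$ by Claim~\ref{Inactive}. So $G_0$ has a coloring, a contradiction.
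\end{proof}

\section{From Diamonds to $4$-Ore Graphs}\label{Ore}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $G$ be $4$-critical with Ore-degree at most seven. We show by induction on $|V(G)|$ that $G$ is $4$-Ore, and may assume that $G\ne K_4$. By Theorem~\ref{Diamond} and Lemma~\ref{Heavy}, $G$ has an induced diamond $D$ whose spine vertices have degree three. Its tips $u,w$ agree in every coloring of $D$. They have no common neighbor $v$ outside $D$, since a coloring of $G-uv$ would then be a coloring of $G$.

Let $G^*$ be obtained by deleting the two spine vertices and identifying $u$ and $w$ to a vertex $z$. Each tip has a neighbor outside $D$, so $G$ is an Ore-composition of $K_4$ and $G^*$. For every $F\subseteq E(G)\setminus E(D)$, the graph $G-F$ has a coloring if and only if $G^*-F$ does. As $G^*$ has no isolated vertex, it is $4$-critical. Also
\[
\deg_{G^*}(z)=\deg_G(u)+\deg_G(w)-4\le\min\{\deg_G(u),\deg_G(w)\},
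\]
so $G^*$ has Ore-degree at most seven. By induction $G^*$ is $4$-Ore, and hence so is $G$.

The converse is well known, but we include the case we need. Ore-composition preserves minimum degree at least three, so a $4$-Ore graph of Ore-degree at most seven has maximum degree at most four. We show by induction that every $4$-Ore graph $G$ of maximum degree at most four is $4$-critical. This holds for $K_4$. Otherwise $G$ is an Ore-composition of $4$-Ore graphs $G_1$ and $G_2$. Write $G=B_1\cup B_2$, where $B_1=G_1-xy$ and $B_2$ is $G_2$ with $z$ split into $x$ and $y$. Each of $x,y$ has degree two or three in $B_1$, and degree one or two in $B_2$. So $G_1$ and $G_2$ have maximum degree at most four, and are $4$-critical by induction.

Thus $B_1$ has a coloring, and $x,y$ agree in all its colorings. The graph $B_2$ has a coloring, obtained greedily from one of $G_2-z$, and $x,y$ differ in all its colorings. Hence $G$ has no coloring. If $f\in E(B_1)$, then a coloring of $G_1-f$ combines, after permuting colors, with a coloring of $B_2$. If $f\in E(B_2)$, then a coloring of $G_2-f$ combines with a coloring of $B_1$. So $G-f$ has a coloring for every edge $f$, and $G$ is $4$-critical.
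\end{proof}

\section{Open Questions}\label{Open}

Our proof relies throughout on the independence of the vertices of degree four. Postle's inequality has no such hypothesis, and we do not know whether the present method reaches it.

\begin{question}
Can a forest of representatives be used to give a short proof of Postle's lower bound $(8n+\alpha-2)/5$?
\end{question}

Kierstead and Rabern~\cite{KR} proved a list version of the Ore-degree form of Brooks' theorem for Ore-degree at least eighteen. Our argument needs the same three colors at every vertex, so it does not address the following.

\begin{question}
Is every diamond-free graph of Ore-degree at most seven $3$-choosable?
\end{question}

\end{document}
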